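# Flux algebra, tadpoles and Freed-Witten conditions for all space-filling branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the gauge algebra of four dimensional type II flux compactifications to arbitrary space-filling sources. For every flux in the **912** of $E_{7(7)}$ and every finite set of branes, we construct a finite-dimensional algebra. Its Jacobi identities are equivalent to the sourced tadpole conditions, including the D3-brane one, together with one Freed-Witten condition per brane. Worldvolume vectors alone cannot achieve this, since a covariant treatment of a D3-brane needs at least 17 generators. We solve the Freed-Witten condition for every half-BPS brane, ordinary or exotic, and find that it leaves 404 of the 912 fluxes. On the $T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold it becomes a set of linear equations for the superpotential. When no modulus drops out of the superpotential, these equations forbid mutually non-local 7-branes. They also exclude backgrounds which satisfy all the known Bianchi identities and tadpole conditions.

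## 1 Introduction

Background fluxes appear in four dimensions as structure constants of a gauge algebra. This is especially useful for non-geometric and U-dual fluxes [2, 3]. Their consistency conditions are hard to obtain in ten dimensions, but many of them can be read off from Jacobi identities. Realistic compactifications also contain branes, which cancel the flux-induced tadpoles and must be free of Freed-Witten anomalies [8]. One would like these requirements to follow from the algebra as well.

Aldazabal, Cámara and Rosabal [1] achieved this for the 64 fluxes $F_3,H_3,Q,P$ of the $T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold and for magnetized $(p,q)$ 7-branes. They added generators for the worldvolume $U(1)$'s, and obtained the 7-brane tadpoles and Freed-Witten conditions as Jacobi identities. The D3-brane tadpole was not captured, and they asked whether an extended algebra could produce it.

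Later work has enlarged separate parts of this picture. The U-dual algebra of [5] contains all 912 fluxes of maximal supergravity [4], but it has only closed string generators and sets every tadpole to zero. Violations of its quadratic constraint have been related to space-filling branes in [6]. Lombardo, Riccioni and Risoli [7] found the tadpole conditions for all 128 fluxes of the orientifold and for sixteen classes of branes, most of them exotic. Freed-Witten conditions are known for D-branes in geometric and non-geometric NSNS fluxes [9], and for NS5-branes and Kaluza-Klein monopoles in geometric fluxes [10]. To our knowledge, there has been no algebra with general sources and no Freed-Witten condition for a general brane in a general flux.

The aim of this paper is to supply both. After fixing notation in Section 2, we answer the question of [1] in Section 3. The answer is negative if only worldvolume vectors are added covariantly. It is positive, for all fluxes and all sources at once, if suitable auxiliary generators are allowed. In Section 4 we solve the resulting Freed-Witten condition. In Section 5 we specialize to the orientifold, recover the conditions of [1], and show that they extend to strong restrictions on the models of [7]. Section 6 contains our conclusions, and the Appendix contains a weight computation.

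The algebraic tools are borrowed. We use the description of a gauging as an odd element of a graded Lie superalgebra [12, 13], derived brackets [14], and the Koszul device of adjoining odd variables. Throughout, fluxes are constant and real, so torsion and flux quantization are not considered.

## 2 Basics

### 2.1 Fluxes and tadpoles

Let $\mathfrak g=\mathfrak e_{7(7)}$, and let $E$ be its **56**, with symplectic form $\langle\,,\rangle$. A flux is a linear map $x\mapsto\Theta_x$ from $E$ to $\mathfrak g$ which belongs to $\mathcal F=\mathbf{912}$. It obeys the linear constraint [4]

$$\langle\Theta_xy,z\rangle+\langle\Theta_yz,x\rangle+\langle\Theta_zx,y\rangle=0 .\tag{2.1}$$

An element $t\in\mathfrak g$ acts by $(t\cdot\Theta)_x=[t,\Theta_x]-\Theta_{tx}$.

The closed string algebra is $x\circ y=\Theta_xy$. This product need not be antisymmetric. As usual in gauged supergravity, by Jacobi identity we mean the Leibniz identity $J=0$, where

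$$J(x,y,z)=x\circ(y\circ z)-y\circ(x\circ z)-(x\circ y)\circ z .\tag{2.2}$$

For the closed string algebra, $J(x,y,z)=(\Theta_x\cdot\Theta)_y\,z$.

For $u,v\in\mathcal F$, define a map $E\to\mathcal F$ by

$$\{u,v\}_x=u_x\cdot v+v_x\cdot u .\tag{2.3}$$

These maps span a space $\mathcal Q\cong\mathbf{133}+\mathbf{8645}\cong\Lambda^2\mathfrak g$ [4, 12]. For $N\in\mathcal Q$ we write $N_x\in\mathcal F$ and $N_{x,y}=(N_x)_y\in\mathfrak g$.

Charges of space-filling branes take values in $\mathcal Q$ [6, 11]. For sources with charges $N^1,\dots,N^n$, the Bianchi identities and tadpole conditions combine into

$$\tfrac12\{\Theta,\Theta\}=\sum_I N^I .\tag{2.4}$$

The Bianchi identities are the components in which no source is present.

### 2.2 Weights and levels

We use the subgroup $SL(2)^7$ which acts on the moduli $S,T_i,U_i$. Its Cartan subalgebra has an orthonormal basis $e_A$, one vector for each modulus, and a doublet has weights $\pm e_A$. The seven moduli are the points of a Fano plane with lines

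$$\{S,T_i,U_i\},\qquad\{T_i,T_j,U_k\},\qquad\{U_1,U_2,U_3\},\tag{2.5}$$

where $i,j,k$ always denote distinct indices. The weights are as follows.

- Those of $E$ have entries $\pm1$ on a line.
- The roots are $\pm2e_A$ and the vectors with entries $\pm1$ on the complement of a line.
- The *long* weights of $\mathcal F$ have norm squared 7 and multiplicity one. They are $(\pm1)^7$ and $\lambda\pm2e_A$, where $\lambda$ is a weight of $E$ whose line misses $A$.
- The *short* weights of $\mathcal F$ are the weights of $E$, each with multiplicity six.

The *level* of a weight is the sum of its three $T_i$ entries, and subscripts on $E,\mathfrak g,\mathcal F$ will denote levels. This is the type IIB grading. It is preserved by $SL(2)_S\times SL(6)$, under which one has the following branchings.

| level | $E$ | $\mathfrak g$ | $\mathcal F$ |
|---|---|---|---|
| 4 | | | $(1,6)$ |
| 3 | | $(2,1)$ | $(2,20)$ |
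| 2 | $(1,6)$ | $(1,15)$ | $(1,84)+(1,6)+(3,6)$ |
| 1 | $(2,6)$ | $(2,15)$ | $(2,84)+2\times(2,6)$ |
| 0 | $(1,20)$ | $(3,1)+(1,35)+(1,1)$ | $(1,70)+(1,\overline{70})+(3,20)+(1,20)$ |

Negative levels carry the conjugate representations. We omit bars except on the 70.

The space $E_{-2}$ consists of the internal translations, and the 24 closed string generators of [1] span $E_{-1}\oplus E_1$. The spaces $\mathfrak g_1$, $\mathfrak g_2$, $\mathfrak g_3$ contain the shifts of $(B_2,C_2)$, $C_4$ and $(B_6,C_6)$, respectively.

Let $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2\oplus\mathfrak g_3$, which is generated by $\mathfrak g_1$. In an irreducible representation, the vectors annihilated by $\mathfrak n$ form the top level, and the bottom level generates the whole space under $\mathfrak n$.

### 2.3 Half-BPS charges

The top level of the **8645** is the line $\Lambda^2\mathfrak g_3$, of level 6 and weight

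$$\mu=2(e_{T_1}+e_{T_2}+e_{T_3}).$$

For three-form fluxes, $\{\Theta,\Theta\}$ lies on this line and is a non-zero multiple of $\int H_3\wedge F_3$ [4]. The line is therefore spanned by the D3-brane charge $N_{\rm D3}$, which we normalize so that (2.4) is the usual tadpole condition.

The half-BPS charges are the multiples of the $E_{7(7)}$ images of $N_{\rm D3}$ [11]. Each half-BPS brane is thus a D3-brane in some duality frame. The stabilizer of $N_{\rm D3}$ in $\mathfrak g$ is $\mathfrak{sl}(2)\oplus\mathfrak{sl}(6)\oplus\mathfrak n$.

Suppose now that $M\in\mathcal Q$ is annihilated by $\mathfrak n$. It lies in the sum of the two top levels, $(1,1)+(2,1)$, so it is $SL(6)$ invariant. If $M_x=0$ for one non-zero $x\in E_{-2}$, then $M$ vanishes on all of $E_{-2}$, because $SL(6)$ is transitive on non-zero vectors. Since $M_{tx}=t\cdot M_x$ for $t\in\mathfrak n$, it then vanishes on $E$. Hence

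$$\mathfrak n\cdot M=0\quad\text{and}\quad M_x=0\ \text{ for some }\ 0\neq x\in E_{-2}\qquad\Longrightarrow\qquad M=0 .\tag{2.6}$$

In particular, $N_{\rm D3}$ is injective on $E_{-2}$. As $\mathcal F$ has no level above 4, its kernel is

$$K=E_{-1}\oplus E_0\oplus E_1\oplus E_2 .\tag{2.7}$$

These are the gauge generators which do not move the brane.

## 3 Flux algebra with sources

### 3.1 The D3-brane as a first example

Let us first determine which generators a D3-brane requires. We need two properties of $N=N_{\rm D3}$.

First, $N$ maps $E_{-2}$ onto $\mathcal F_4$. A non-zero element of $\mathcal F_4$ is annihilated by $\mathfrak n$, so it cannot vanish on $E_{-2}$. Hence the $N_{x,y}$ with $x,y\in E_{-2}$ span $\mathfrak g_2$. Since $\mathfrak g_2E_{-2}=E_0$, covariance under $SL(6)$ gives

$$N_{x,y}\,z=\kappa\;x\wedge y\wedge z\in E_0,\qquad\kappa\neq0,\qquad x,y,z\in E_{-2}.\tag{3.1}$$

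Second, the elements $N_{x,x}$ with $x\in E$ span $\mathfrak g_3$. Indeed, $N_{x,y}$ is antisymmetric on $E_{-2}$. The only other non-zero components have $x\in E_{-2}$ and $y\in E_{-1}$. By $N_{x,ty}=[t,N_{x,y}]$ for $t\in\mathfrak g_1$, they span $[\mathfrak g_1,\mathfrak g_2]=\mathfrak g_3$.

Now add a finite-dimensional space $B$ of brane generators, keeping $\Theta_xy$ as the $E$ component of $x\circ y$. Let $b(x,y)$ be the $B$ component of $x\circ y$. For $w\in B$, let $l(w)y$ and $r(x)w$ be the $E$ components of $w\circ y$ and $x\circ w$. We assume that $b,l,r$ do not depend on the bulk fluxes and respect the $SL(2)\times SL(6)$ symmetry of the brane.

For $x,y,z\in E$, the $E$ component of $J(x,y,z)$ equals the sourced tadpole $(\Theta_x\cdot\Theta-N_x)_y\,z$ exactly when

$$N_{x,y}\,z=l\big(b(x,y)\big)z-r(x)\,b(y,z)+r(y)\,b(x,z).\tag{3.2}$$

Setting $x=y$ shows that the image of $l$ contains $\mathfrak g_3=(2,1)$. Antisymmetrizing over $x,y,z\in E_{-2}$ and using (3.1) shows that $b$ is non-zero on $\Lambda^2E_{-2}=(1,15)$. We conclude:

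> **Result 1.** Under these assumptions $B$ contains $(2,1)+(1,15)$, so $\dim B\geq17$. If $B$ is a representation of $E_{7(7)}$, then $\dim B\geq133$.

The last statement holds because neither the **1** nor the **56** contains a $(1,15)$.

The doublet has the quantum numbers of the electric and magnetic worldvolume vectors. These couple to the four dimensional $C_2$ and $B_2$, and so gauge the dual axion shifts $\mathfrak g_3$. However, the worldvolume vectors of any stack of D3-branes are $SL(6)$ singlets. No number of them can supply the $(1,15)$, which has the quantum numbers of $dy^a\wedge dy^b$, with $y^a$ the position of the brane.

### 3.2 The general algebra

We use Kantor's universal graded Lie superalgebra of $E$, in the form reviewed in [13]. Its degree 1 part is $E$, taken to be odd, and this generates the positive part freely. For $p\geq0$, the degree $-p$ part consists of the linear maps from $E$ to the degree $1-p$ part. For elements $a,a'$ of non-positive degree,

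$$[a,x]=a_x,\qquad[a,a']_x=[a,a'_x]-(-1)^{|a||a'|}[a',a_x].\tag{3.3}$$

Let $\mathcal T$ be the subalgebra generated by $E$, $\mathfrak g$ and $\mathcal F$. Its parts of degree $1,0,-1,-2$ are $E,\mathfrak g,\mathcal F,\mathcal Q$. Equation (3.3) gives $[t,u]=t\cdot u$ and $[u,v]=-\{u,v\}$, and also

$$[\Theta,N]_x=\Theta_x\cdot N-\{\Theta,N_x\}.\tag{3.4}$$

For each of the $n\geq1$ sources, introduce an anticommuting variable $\epsilon_I$ of degree 1. We impose the relations

$$(\epsilon_I-\epsilon_J)(\epsilon_K-\epsilon_L)=0 .\tag{3.5}$$

The resulting algebra $\Lambda$ has a basis consisting of $1$, the $\epsilon_I$, and the $\epsilon_1\epsilon_J$ with $J\geq2$. In it, $\epsilon_I\epsilon_J=\epsilon_1(\epsilon_J-\epsilon_I)$.

The odd derivation $\partial$ defined by $\partial\epsilon_I=1$ preserves (3.5) and squares to zero. We give $\Lambda\otimes\mathcal T$ the bracket $[\alpha a,\alpha'a']=(-1)^{|a||\alpha'|}\alpha\alpha'[a,a']$, and define the odd derivation

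$$D=\partial+\Big[\Theta+\sum_I\epsilon_IN^I,\ \cdot\ \Big].\tag{3.6}$$

The flux algebra with sources is the degree 1 part of $\Lambda\otimes\mathcal T$, with the derived product:

$$\mathcal A=E\ \oplus\ \bigoplus_I\epsilon_I\,\mathfrak g\ \oplus\ \bigoplus_{J\geq2}\epsilon_1\epsilon_J\,\mathcal F,\qquad\xi\circ\zeta=[D\xi,\zeta].\tag{3.7}$$

Its dimension is $56+133n+912(n-1)$, and its structure constants are affine in the fluxes and charges. For $x,y\in E$ and $s,t\in\mathfrak g$, one finds

$$\begin{aligned}
x\circ y&=\Theta_xy+\sum_I\epsilon_I\,N^I_{x,y},\\
x\circ\epsilon_Jt&=\epsilon_J[\Theta_x,t]+\sum_I\epsilon_I\epsilon_J\;t\cdot(N^I_x),\\
\epsilon_Jt\circ y&=ty+\epsilon_J(t\cdot\Theta)_y-\sum_I\epsilon_I\epsilon_J\,(t\cdot N^I)_y,\\
\epsilon_It\circ\epsilon_Js&=\epsilon_J[t,s]+\epsilon_I\epsilon_J\;s\cdot(t\cdot\Theta).
\end{aligned}\tag{3.8}$$

For one source the terms quadratic in $\epsilon$ are absent, and (3.8) is the whole algebra. It attains the bound 133 of Result 1.

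For a D3-brane and fluxes of level at least 2, which include $F_3$ and $H_3$, counting levels in (3.8) shows that $E\oplus\epsilon(\mathfrak g_2\oplus\mathfrak g_3)$ is a subalgebra. So the bound 17 is attained as well.

### 3.3 Jacobi identities

The square of (3.6) is $D^2=[\mathcal R,\cdot\,]$, with

$$\mathcal R=\Big(\sum_IN^I-\tfrac12\{\Theta,\Theta\}\Big)-\sum_I\epsilon_I[\Theta,N^I]+\epsilon_1\sum_J\epsilon_J\Big[\sum_IN^I,\,N^J\Big].\tag{3.9}$$

In the last term we have used $\epsilon_I\epsilon_J=\epsilon_1(\epsilon_J-\epsilon_I)$.

For $\xi,\zeta,\chi\in\mathcal A$, the elements $D\xi$ and $D\zeta$ have degree zero. Therefore

$$\begin{aligned}
\xi\circ(\zeta\circ\chi)-\zeta\circ(\xi\circ\chi)&=[[D\xi,D\zeta],\chi],\\
(\xi\circ\zeta)\circ\chi&=[[D^2\xi,\zeta]+[D\xi,D\zeta],\chi].
\end{aligned}$$

Subtracting,

$$J(\xi,\zeta,\chi)=-[[[\mathcal R,\xi],\zeta],\chi].\tag{3.10}$$

Take the three arguments in $E$. An element of $\mathcal T$ of degree $-2$ or $-3$ is determined by its values on three elements of $E$. So the $E$ component of $J=0$ forces the first term of (3.9) to vanish, and the $\epsilon_I\mathfrak g$ component forces $[\Theta,N^I]=0$.

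Conversely, suppose that these conditions hold. Then

$$\Big[\sum_IN^I,N^J\Big]=-\tfrac12[[\Theta,\Theta],N^J]=-[\Theta,[\Theta,N^J]]=0 .$$

Thus $\mathcal R=0$, and all Jacobi identities are satisfied.

> **Result 2.** For any $\Theta\in\mathbf{912}$ and any $N^1,\dots,N^n\in\mathcal Q$, the Jacobi identities of $\mathcal A$ are equivalent to the following two sets of constraints.
>
> *Bianchi identities and tadpoles:*
> $$\tfrac12\{\Theta,\Theta\}=\sum_IN^I .\tag{3.11}$$
> *Freed-Witten conditions:*
> $$\Theta_x\cdot N^I=\{\Theta,N^I_x\}\qquad\text{for all }I\text{ and all }x\in E .\tag{3.12}$$

The name given to (3.12) is justified in Section 5.2, where it reproduces the known conditions for D-branes. It also has a simple interpretation. Displacing a brane along $x$ rotates its charge by $\Theta_x\cdot N^I$ and sweeps out a domain wall which changes the flux by $N^I_x$. Equation (3.12) says that these two changes preserve (3.11).

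The charges in Result 2 are arbitrary. An orientifold plane enters as a negative multiple of a D-brane charge. A cluster of objects may also be entered as one source, in which case only its total anomaly is constrained. From now on we consider half-BPS sources which carry their own generators.

## 4 Freed-Witten conditions for half-BPS branes

### 4.1 Reduction to a stabilizer condition

By covariance it is enough to take $N=N_{\rm D3}$. Write $\Phi=[\Theta,N]$. For $x\in K$, equation (3.4) reduces to $\Phi_x=\Theta_x\cdot N$. Every solution of $\Phi=0$ therefore lies in

$$\mathcal K=\{\Theta\in\mathcal F:\ \Theta_x\cdot N=0\ \text{ for all }x\in K\}.\tag{4.1}$$

We now show that nothing more is required. The space $\mathcal K$ is graded and is invariant under $\mathfrak g_0\oplus\mathfrak n$. If $\Phi$ did not vanish on all of $\mathcal K$, we could choose a homogeneous $\Theta\in\mathcal K$ of maximal level with $\Phi\neq0$. By maximality,

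$$t\cdot\Phi=[t\cdot\Theta,N]=0\qquad\text{for }t\in\mathfrak n .$$

Since $\Phi$ vanishes on $K$, there is an $x\in E_{-2}$ with $M=\Phi_x\neq0$. For $t\in\mathfrak n$ we have $tx\in K$, so

$$t\cdot M=(t\cdot\Phi)_x+\Phi_{tx}=0 .$$

Next, $\langle tx,x\rangle=0$ for every $t\in\mathfrak g$, because $\mathfrak g$ has no level 4. By (2.1), every $u\in\mathcal F$ then satisfies

$$2\langle u_xx,w\rangle=-\langle u_wx,x\rangle=0\qquad\text{for all }w\in E .$$

Hence $[u,[x,x]]=2u_xx=0$. So $[x,x]$ commutes with all brackets of fluxes, and in particular with $\Phi$. This gives

$$2M_x=[\Phi,[x,x]]=0 .$$

By (2.6) we obtain $M=0$, a contradiction. The solutions of (3.12) are therefore exactly the elements of $\mathcal K$.

### 4.2 The allowed fluxes

Equation (4.1) says that, for $x\in K$, the element $\Theta_x$ has no negative-level part and no part along the singlet of $\mathfrak g_0$. This is automatic for fluxes of level at least 2.

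For the remaining levels we count vectors of a fixed short weight. In the Appendix we show that such a weight has multiplicity $5$, $2$ and $0$ in $\mathcal K$ at levels $1$, $0$ and $-1$, respectively.

- At level 1, a short weight has multiplicity 4 in $(2,84)$ and multiplicity 1 in each $(2,6)$. Hence $\mathcal K_1=(2,84)+(2,6)$.
- At level 0, the condition involves the representations $E_{-1}^*\otimes\mathfrak g_{-1}=(1+3,\overline{70}+20)$ and $E_0^*=(1,20)$. Neither contains $(1,70)$, so these fluxes are allowed. They already account for multiplicity 2, and hence $\mathcal K_0=(1,70)$.
- At level $-1$, every irreducible piece contains the short weights. Hence $\mathcal K_{-1}=0$.
- A non-zero element of lower level could be raised to a non-zero element of level $-1$ by $\mathfrak g_1$. So there are none.

> **Result 3.** A half-BPS brane satisfies (3.12) if and only if every gauge generator which does not move it leaves its charge invariant. This amounts to 508 independent linear equations. In the frame where the brane is a D3-brane, the 404 allowed fluxes are the following.

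| level | allowed fluxes | number | description |
|---|---|---|---|
| 4 | $(1,6)$ | 6 | $F_5$ |
| 3 | $(2,20)$ | 40 | $F_3$, $H_3$ |
| 2 | all | 108 | metric and one-form fluxes |
| 1 | $(2,84)+(2,6)$ | 180 | traceless $Q$, $P$, and a doublet of vectors |
| 0 | $(1,70)$ | 70 | traceless $P_a^{bcde}$ |

Apart from the doublet $(2,6)$, these have the index structure of an ordinary derivative of an $E_{7(7)}$ gauge field. That is, they are locally geometric in the sense of [5]. The condition is therefore a close relative of the uplift conditions of [15]. The $R$-flux lies in the forbidden $(3,20)$, in agreement with the expectation that it admits no D3-branes [16].

One consequence does not rely on our choice of algebra. The identity $[\Theta,[\Theta,\Theta]]=0$ holds for every flux. So *if $\{\Theta,\Theta\}$ is a single non-zero half-BPS charge, then $\Theta$ automatically lies among the 404 fluxes allowed by that brane.*

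## 5 The $\mathbb Z_2\times\mathbb Z_2$ orientifold

### 5.1 Ordinary and exotic branes

The 128 fluxes of [3] are those of weights $(\pm1)^7$. They are the coefficients of a superpotential $W$ which has degree at most one in each variable $z_A$, where $z_S=iS$, $z_{T_k}=iT_k$ and $z_{U_k}=iU_k$. The coefficient of a monomial has weight $-1$ at the variables which it contains and $+1$ at the others. The root $2e_A$ acts as $\partial_A$. The *primed* fluxes are the 64 coefficients of the terms that are at least quadratic in the $z_{T_k}$.

The symmetric square of the 128 contains exactly one multiplet for each odd subset of the moduli. It is a triplet under the $SL(2)$'s of the subset and a singlet under the others. Its value is

$$\sum_{X\subset C}(-1)^{|X|}\,W_X\,W_{C\setminus X}.\tag{5.1}$$

Here $C$ is the complement of the subset, and $W_X$ is the coefficient of $\prod_{A\in X}z_A$ when $W$ is expanded in the variables of $C$.

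The symmetries of the Fano plane preserve the roots, so they belong to the Weyl group. They permute the 28 non-collinear triples transitively. By Section 2.3, all 28 of the corresponding multiplets occur in $\{\Theta,\Theta\}$ with non-zero coefficient. Collinear triples do not occur, because their top weights have the length of $\mu$ without being conjugate to it. Larger subsets have weights that are too long. The only other components are the seven single triplets.

The 16 non-collinear triples with an even number of $U$'s are the brane classes of [7]. The other 12 give their Bianchi identities.

We call a brane *aligned* if its charge is an $SL(2,\mathbb R)^7$ image of a vector of weight $2(e_A+e_B+e_C)$, with $A,B,C$ non-collinear. Up to its multiplicity, it is labelled by the class $(A,B,C)$ and by a point of $(\mathbb{RP}^1)^3$. The weight vector itself corresponds to the point $(\infty,\infty,\infty)$.

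The D3-brane is $(T_1,T_2,T_3)$ at infinity, and the D$7_k$-brane is $(S,T_i,T_j)$ at infinity. Moving the $S$ coordinate gives the $(p,q)$ $7_k$-branes. For these, (3.11) equates the triplet $(QF_3,\ QH_3+PF_3,\ PH_3)$ with the sum of the charges $(p^2,2pq,q^2)$, as in [1].

The 128 fluxes have levels $\pm3$ and $\pm1$. Those of level 1 have long weights and so lie in $(2,84)$. By Result 3, a D3-brane allows exactly the fluxes of positive level, which are the unprimed ones. The Fano symmetry carries this statement to every class.

> **Result 4a.** An aligned brane of class $(A,B,C)$ at infinity satisfies (3.12) if and only if
> $$\partial_A\partial_BW=\partial_B\partial_CW=\partial_A\partial_CW=0 .\tag{5.2}$$
> At a general point, $W$ must vanish identically whenever two of $z_A,z_B,z_C$ are set equal to the coordinates of the brane.

Setting a variable to infinity means taking its coefficient.

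The 64 fluxes considered in [1] are thus precisely those compatible with a D3-brane. Backgrounds which combine D3-branes with primed fluxes, such as those discussed at the end of the second paper in [7], violate (5.2). Moreover, by the last remark of Section 4.2, the primed fluxes vanish whenever the D3-brane tadpole is the only non-zero component of $\{\Theta,\Theta\}$.

### 5.2 Magnetized D-branes

Consider a D-brane which wraps the $i$-th torus $m_i$ times, with $n_i$ units of magnetic flux. Its charge is a multiple of $g\cdot N_{\rm D3}$. Here $g$ belongs to the T-duality group $SL(2)^3$ with roots $\pm\beta_i$, where

$$\beta_i=-e_S-e_{T_i}+e_{T_j}+e_{T_k},$$

and the $i$-th factor of $g$ sends $(1,0)$ to $(n_i,m_i)$. This group lies in the subalgebra $\mathfrak d=\mathfrak{so}(4,4)$ whose roots have no $U$ entries.

Fix the $U$ entries of a weight to be $u=(\pm1,\pm1,\pm1)$. By Section 2.2, the corresponding subspace of $\mathcal F$ is an adjoint of $\mathfrak d$ plus two singlets. The adjoint contains sixteen of the 128 fluxes.

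The vector $x_{-u}\in E$ of weight $-u$ is invariant under $\mathfrak d$. So $\Theta\mapsto G_u=\Theta_{x_{-u}}$ is a $\mathfrak d$-equivariant map. It is non-zero on the zero weight space of the adjoint, by the Appendix, and therefore identifies the adjoint with $\mathfrak d$.

By Result 3, an element of this adjoint lies in $\mathcal K$ exactly when $G_u\in\mathfrak d\cap\mathfrak n$. At level zero, the roots $\pm2e_S$ belong to the forbidden $(3,20)$, and the Cartan subalgebra of $\mathfrak d$ is excluded by (A.2). The Freed-Witten condition is therefore

$$G_u\in{\rm Ad}_g(\mathfrak d\cap\mathfrak n)\qquad\text{for all }u .\tag{5.3}$$

Let $\sigma=e_S+e_{T_1}+e_{T_2}+e_{T_3}$, and assign the degree $d=2-\rho\cdot\sigma/2$ to a weight $\rho$ of $\mathfrak d$. For the fluxes in $W$, this is the degree of the monomial in $z_S,z_{T_i}$. It is preserved by $g$, so we can solve (5.3) one degree at a time.

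- For $d=0$ there is no condition.
- For $d=1$, the space $\mathfrak d\cap\mathfrak n$ contains every root except $2e_S$. It is thus the centralizer, in this degree, of the root vector $\gamma_0$ of weight $\sigma-2e_S$. The linear part of $G_u$ must then commute with ${\rm Ad}_g\gamma_0$. Only the components $c_A$ of the latter along the roots $2e_A$ contribute. Up to sign conventions they are $c_S=m_1m_2m_3$ and $c_{T_i}=m_in_jn_k$. So $\sum_Ac_A\partial_A$ must annihilate the linear part of $W$.
- For $d=2$, the space $\mathfrak d\cap\mathfrak n$ is spanned by the three root vectors of weights $\beta_i$. The image of the $i$-th one under $g$ has components proportional to $(n_i^2,\,n_im_i,\,m_i^2)$ along the weights $(\beta_i,0,-\beta_i)$. The flux has no component of weight zero, and its components along $\beta_i$ and $-\beta_i$ multiply $z_Sz_{T_i}$ and $z_{T_j}z_{T_k}$. So the first must vanish if $m_i\neq0$, and the second if $n_i\neq0$.
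- For $d=3,4$, the space $\mathfrak d\cap\mathfrak n$ is zero.

The conditions for $d=2$ imply that each $c_A\partial_A$ annihilates the quadratic part of $W$. We arrive at:

> **Result 4b.** A factorizable magnetized D-brane satisfies (3.12) if and only if $W$ is at most quadratic in $z_S,z_{T_1},z_{T_2},z_{T_3}$ and
> $$m_i\,\partial_S\partial_{T_i}W=0,\qquad n_i\,\partial_{T_j}\partial_{T_k}W=0,\qquad\sum_Ac_A\partial_AW=0 .\tag{5.4}$$

The last equation is the invariance of $W$ under the gauged axion shift. This is the Freed-Witten condition of [1, 9].

For a magnetized D7-brane and unprimed fluxes, the first equation says that $P_a^{bc}=0$ when $a$ lies along the brane. This is the additional condition which [1] obtained from the antisymmetry of their commutators. Their $(p,q)$ versions follow by S-duality.

We have thus recovered the brane constraints of [1]. Equation (5.4) extends them to unmagnetized branes, to magnetized D9-branes and to all 128 fluxes.

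### 5.3 Branes which can coexist

Let us assume that no modulus can be removed from $W$ by an $SL(2,\mathbb R)^7$ transformation. Take an aligned brane of class $(A,B,C)$, and choose a frame in which it is at infinity. By (5.2),

$$W=W_0+z_AW_A+z_BW_B+z_CW_C ,$$

with coefficients independent of $z_A,z_B,z_C$. By assumption, $W_A$, $W_B$ and $W_C$ are all non-zero.

Now consider a second brane whose class contains $A$ and $B$, with coordinates $a$ and $b$ there. Then $W$ must vanish at $(z_A,z_B)=(a,b)$. If both $a$ and $b$ are finite, this forces $W_C=0$. If only $a$ is infinite it forces $W_A=0$, and if only $b$ is infinite it forces $W_B=0$. Hence $a=b=\infty$.

Any two of the classes $(T_1,T_2,T_3)$ and $(S,T_i,T_j)$ share two moduli, so this argument applies to all pairs of them.

If there are D7-branes on two different cycles, (5.2) removes all the terms $z_Sz_{T_i}$. Together with a D3-brane, this makes $W$ jointly linear in $z_S,z_{T_i}$. For each of the twelve remaining brane classes, the set $C$ in (5.1) contains three of these four variables. Every term of (5.1) then vanishes.

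> **Result 5.** Suppose that no modulus can be removed from $W$, and that the sources are aligned branes satisfying (3.11) and (3.12).
>
> (a) All branes of a given class have proportional charges. Each 27-component tadpole multiplet is therefore a multiple of a single half-BPS charge.
>
> (b) All $(p,q)$ 7-branes are mutually local, on whichever cycles they lie.
>
> (c) If there are a D3-brane and 7-branes on at least two different cycles, then only the 40 fluxes $F_3,H_3,Q$ survive in the frame where the 7-branes are D7-branes. All exotic tadpoles then vanish identically.

Magnetized 7-branes obey (5.2) as a consequence of (5.4), so (b) and the restriction on the fluxes in (c) hold for them too. In case (c), the U-dual model collapses to the original model of Shelton, Taylor and Wecht [2].

### 5.4 Two examples

If $W$ has total degree two, the single triplets vanish, and (5.1) for a triple receives contributions only from pairs of disjoint quadratic monomials. Each pair sources the triple of variables which it leaves out, at infinity, unless that triple is a line. The two superpotentials below are irreducible and contain all seven variables, so no modulus can be removed from them.

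Consider first

$$W=z_Sz_{T_1}+z_{T_2}z_{U_1}+z_{U_2}z_{U_3}+z_{T_3}.\tag{5.5}$$

The three pairs leave out $(T_3,U_2,U_3)$, $(S,T_1,T_3)$ and the line $\{T_2,T_3,U_1\}$. All the Bianchi identities of [7] hold, and the two tadpoles can be cancelled by one exotic stack and one D$7_2$ stack. However, $\partial_{U_2}\partial_{U_3}W$ and $\partial_S\partial_{T_1}W$ are non-zero, so both stacks violate (5.2). By Result 5(a), no other choice of aligned branes can help. The Jacobi identities of $\mathcal A$ are thus strictly stronger than the conditions of [7].

Exotic branes are not always excluded. Consider

$$W=z_S(z_{T_1}+z_{U_1})+z_{U_3}(z_{T_2}+z_{U_2})+z_{T_3}.\tag{5.6}$$

Two of the four pairs leave out lines. The other two source D3-branes and exotic branes of class $(T_3,U_1,U_2)$. Since $W$ is jointly linear in $z_{T_1},z_{T_2},z_{T_3},z_{U_1},z_{U_2}$, both stacks satisfy (5.2). This gives a solution of all the Jacobi identities with $F_3$, $H_3$, $Q$ and $P$ switched on and with a non-zero D3-brane tadpole.

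## 6 Summary and Outlook

We have constructed an algebra whose Jacobi identities are exactly the Bianchi identities, the sourced tadpole conditions and the Freed-Witten conditions, for all 912 fluxes and arbitrary space-filling branes. It includes the D3-brane tadpole, which was left open in [1]. For half-BPS branes the Freed-Witten condition has been solved completely. On the factorized orientifold it greatly reduces the freedom to cancel tadpoles with exotic or mutually non-local branes.

The scope of these results should be kept in mind. Only two generators of each half-BPS brane correspond to worldvolume vectors. The others are auxiliary, and Result 1 shows that such generators cannot be avoided in a covariant extension. We have recovered the constraints of [1], but we do not claim that their open string algebra is a subalgebra of ours. For exotic branes, (3.12) is derived from the algebra and not from a worldvolume anomaly computation.

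It would be interesting to include branes stretched between anomalous sources, along the lines of [17]. By (3.11) the anomalies of all sources sum to zero, so such objects might rescue backgrounds like (5.5). It would also be useful to repeat the searches for vacua with U-dual fluxes with (5.2) and (5.4) imposed.

## A Fluxes of short weight

Let $\lambda$ be a weight of $E$, and let $\Theta\in\mathcal F$ have weight $\lambda$. Denote by $x_\nu$ the weight vectors of $E$ and by $t_\rho$ the root vectors. Then $\Theta$ can be non-zero only on $x_{-\lambda}$ and on the vectors $t_\rho x_{-\lambda}$ with $\rho\cdot\lambda=2$.

Put $a=\Theta_{x_{-\lambda}}$, which lies in the Cartan subalgebra. For such a root, $\lambda+\rho$ has norm squared 11 and is not a weight of $\mathcal F$. Hence $t_\rho\cdot\Theta=0$, which gives

$$\Theta_{t_\rho x_{-\lambda}}=-(\rho\cdot a)\,t_\rho .\tag{A.1}$$

So $\Theta$ is determined by $a$. Equation (2.1), evaluated on $x_{-\lambda},x_{-\lambda},x_\lambda$, gives $\lambda\cdot a=0$. Since the multiplicity is six, every $a$ orthogonal to $\lambda$ occurs.

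Let $\lambda$ have level $j\leq1$. By (A.1), $\Theta$ lies in $\mathcal K$ exactly when

- $\mu\cdot a=0$, and
- $\rho\cdot a=0$ for every root with $\rho\cdot\lambda=2$ and level between $j-1$ and $-1$.

All short weights of a given level are conjugate under $SL(2)\times SL(6)$, so one representative suffices.

**Level 1.** There are no such roots. The single condition $\mu\cdot a=0$ leaves multiplicity 5.

**Level 0.** Take $\lambda=e_{U_1}+e_{U_2}+e_{U_3}$. The roots are $\pm e_S-e_{T_k}+e_{U_i}+e_{U_j}$. They give

$$a_S=0,\qquad a_{T_k}=-a_{U_k},\qquad a_{U_1}+a_{U_2}+a_{U_3}=0 .\tag{A.2}$$

These imply $\mu\cdot a=0$, so the multiplicity is 2.

**Level $-1$.** Take $\lambda=e_S-e_{T_1}+e_{U_1}$. The roots include

$$-2e_{T_1},\qquad e_S-e_{T_1}\pm(e_{T_2}-e_{T_3}),\qquad e_S-e_{T_1}\pm e_{U_2}\pm e_{U_3}.$$

They give $a_{T_1}=a_S=a_{U_2}=a_{U_3}=0$ and $a_{T_2}=a_{T_3}$. Together with $\lambda\cdot a=\mu\cdot a=0$, this forces $a=0$.
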